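\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,typearea,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\IC}{{\bf C}}
\newcommand{\IQ}{{\bf Q}}
\newcommand{\IQbar}{\overline{\bf Q}}
\newcommand{\IZ}{{\bf Z}}
\newcommand{\IA}{{\bf A}}
\newcommand{\bx}{{\bf x}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[Three Torsion Points with Prescribed Abscissas]{Three Torsion Points with Prescribed Abscissas in the Weierstrass Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger proved that the points with abscissas $1$, $2$, and $3$ are all torsion on only finitely many complex elliptic curves $y^2=x^3+ax+b$. We show that $y^2=x^3-11x+14$ is the only such curve. We also settle the finiteness question for every triple of distinct complex abscissas. Up to order and scaling, exactly three triples admit infinitely many curves, and for all others the number of curves is bounded by an absolute constant. For three quarters of all primitive integer triples there are at most three curves.
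\end{abstract}
\maketitle

\section{Main Results}

A theorem of Masser and Zannier \cite{MZ} says that the points with abscissas $2$ and $3$ are simultaneously torsion on at most finitely many Legendre curves. They asked for an analog with three points on the curves
\[
E_{a,b}:\ y^2=x^3+ax+b,\qquad (a,b)\in S=\{(a,b)\in\IA^2;\ 4a^3+27b^2\neq0\}.
\]
In this paper a \emph{triple} $\bx=(x_1,x_2,x_3)$ always has pairwise distinct entries. We write $P_i$ for either of the points of $E_{a,b}$ with abscissa $x_i$ and set
\[
T(\bx)=\{(a,b)\in S(\IC);\ P_1,P_2,P_3\text{ are torsion}\}.
\]
Habegger \cite{Hab} answered the question by proving that $T(1,2,3)$ is finite. His proof rests on o-minimal point counting and does not identify the set. Our first result does.

\begin{theorem}\label{thm:123}
We have $T(1,2,3)=\{(-11,14)\}$.
\end{theorem}

On this curve the points $(1,2)$, $(2,0)$, and $(3,\sqrt8)$ have orders $4$, $2$, and $4$.

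Habegger also observed that $T(0,1,-1)$ is infinite and asked what happens for other triples. He mentions an unpublished criterion that gives finiteness for $(2,3,5)$. Since then the relative Manin--Mumford Conjecture has been proved by K\"uhne \cite{Kuehne} for fibered products of elliptic curves and by Gao and Habegger \cite{GH} in general; see also \cite{CTZ,BCGT}. An effective form of the Zilber--Pink Conjecture has been announced in \cite{OAI}; we make no use of it. Results of this kind confine $T(\bx)$ to finitely many points and anomalous curves. They do not say for which triples such curves exist.

We call a triple \emph{exceptional} if its non-zero entries all have the same square or all have the same cube. Up to order and scaling, the exceptional triples are
\[
(0,1,-1),\quad (0,1,\omega),\quad\text{and}\quad(1,\omega,\omega^2),
\]
with $\omega$ a primitive cube root of unity.

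\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ with the following property. Let $\bx$ be a triple of complex numbers. If $\bx$ is exceptional, then $T(\bx)$ is infinite. Otherwise $\#T(\bx)\le C$.
\end{theorem}

In particular, if a non-exceptional triple lies in a number field of degree $D$, then each torsion point that arises has degree at most $2CD$. By Merel's Theorem \cite{Merel} its order is bounded in terms of $D$ alone.

We deduce Theorem \ref{thm:uniform} from a lower bound for the N\'eron--Tate height $\hat h$. For algebraic $\bx,a,b$ let $h(\bx,a,b)$ be the absolute logarithmic Weil height of $[x_1^6:x_2^6:x_3^6:a^3:b^2]$.

\begin{theorem}\label{thm:height}
There are absolute constants $\epsilon>0$ and $C$ such that, for every non-exceptional triple $\bx$ of algebraic numbers, the inequality
\[
\hat h(P_1)+\hat h(P_2)+\hat h(P_3)\ \ge\ \epsilon\,\bigl(1+h(\bx,a,b)\bigr)
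\]
holds for all but at most $C$ pairs $(a,b)\in S(\IQbar)$.
\end{theorem}

The order of magnitude is best possible, as the duplication formula shows that the left side is $O(1+h(\bx,a,b))$.

Our proof does not produce a value for $C$. For most integer triples we can do much better. Any rational triple can be scaled to have coprime integer entries. Unless these are all odd, we can number them as in the next theorem.

\begin{theorem}\label{thm:integers}
Let $\bx$ be a non-exceptional triple of integers with $x_1\equiv x_2\not\equiv x_3\md 2$.
\begin{enumerate}
\item[(i)] If $x_3$ is odd, then $\#T(\bx)\le3$.
\item[(ii)] If $x_3\equiv2\md4$ and $x_1\not\equiv x_2\md4$, then $\#T(\bx)\le2$.
\item[(iii)] If $x_3\equiv0\md4$, then $\#T(\bx)\le1$, and $T(\bx)$ is empty unless $x_1+x_2$ equals $2x_3$ or $-x_3$.
\end{enumerate}
\end{theorem}

Up to order, these cases have densities $3/7$, $3/28$, and $3/14$ among primitive triples, so $3/4$ in total. The proof lists the candidates for $(a,b)$. It shows, for instance, that $T(2,3,5)$ is empty. We obtain no explicit bound for the remaining quarter. Theorem \ref{thm:123} is the case $(n,d)=(2,1)$ of the following result on arithmetic progressions.

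\begin{theorem}\label{thm:ap}
Let $n$ and $d$ be coprime positive integers with $d$ odd. Then
\[
T(n-d,n,n+d)=\{(d^2-3n^2,\ 2n^3-nd^2)\}
\]
with exactly three exceptions, namely $T(-1,2,5)=\{(-39,70)\}$,
\[
T(-2,1,4)=\{(6,-7),(-12,11)\},\quad T(-7,2,11)=\{(69,-146),(-39,70)\}.
\]
\end{theorem}

The closest predecessor of these explicit results is due to Stoll \cite{Stoll}. He proved by a $2$-adic argument that the set of Masser and Zannier is empty. Mavraki \cite{Mavraki} recast the argument in terms of Latt\`es maps and treated the curves $y^2=x^3+b$. Stoll also obtained a partial result for the full Weierstrass family. It concerns pairs with $b$ integral at $2$, and it needs $2$-integral abscissas with three distinct residues. So it applies to no triple of integers.

Here is an outline of the proofs. Section \ref{sec:2adic} starts from the very fact that two of three integers are congruent modulo $2$. If the third is not congruent to them, then its point must have order $2$. This leaves one parameter. In case (ii) of Theorem \ref{thm:integers} we then use the duplication formula in the manner of Stoll. Case (iii) is more delicate, because the triple can be arbitrarily close $2$-adically to the exceptional triple $(1,-1,0)$. There we follow two nearby abscissas along a chain of $2$-isogenies.

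In Section \ref{sec:anomalous} we show that only exceptional triples have anomalous curves. Like Habegger, we use ramification when the $j$-invariant is constant and N\'eron local heights when it is not. His argument depends on the multiplicative independence of quadratic units attached to $1,2,3$. We replace this by an inequality for the mutual height pairings of the three points, which holds for all triples.

In Section \ref{sec:small} we combine this with theorems of K\"uhne, of Gao, and of Dimitrov, Gao, and Habegger. Uniformity comes from passing to a fibered power, an idea we take from \cite{StollUniform,DGH,GH}. The theorems are deduced in Section \ref{sec:proofs}.

\section{Torsion Points over the $2$-adic Numbers}\label{sec:2adic}

The aim of this section is the following description of $T(\bx)$.

\begin{proposition}\label{prop:2adic}
Let $\bx$ be as in Theorem \ref{thm:integers} and let $(a,b)\in T(\bx)$. Then $P_3$ has order $2$. Moreover, the following holds in the respective cases of that theorem.
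\begin{enumerate}
\item[(i)] One of $P_1\pm P_2$ has order $2$.
\item[(ii)] Number $x_1,x_2$ such that $2x_1+x_3\equiv0\md8$. Then either $2P_2=P_3$, or $P_2$ has order $2$ and $P_1$ has order $4$.
\item[(iii)] Either $P_1$ and $P_2$ have order $2$ and $x_1+x_2=-x_3$, or $2P_1=2P_2=P_3$ and $x_1+x_2=2x_3$.
\end{enumerate}
\end{proposition}

\subsection{Local Heights}\label{sec:local}
We first recall some facts that are needed again in Section \ref{sec:anomalous}. Consider an elliptic curve over a field that is complete for a discrete valuation $v$. Suppose that it is given by an integral Weierstrass equation of discriminant $\Delta$ with good or split multiplicative reduction. Let $\xi(P)$ be the abscissa of $P$ in this equation and put
\[
t(P)=\max\{0,-v(\xi(P))/2\},\qquad t(0)=\infty.
\]
The points with $t(P)>0$ make up the formal group, and $t(P)$ is the valuation of their parameter \cite[Chapters IV and VII]{Sil1}. Hence
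\begin{equation}\label{eq:ultra}
t(P\pm Q)\ge\min\{t(P),t(Q)\}.
\end{equation}
By Theorems VI.4.1 and VI.4.2 of \cite{Sil2}, the N\'eron local height of $P\ne0$ is
\begin{equation}\label{eq:lambda}
\lambda(P)=t(P)+\tfrac1{12}v(\Delta)-c(P)\quad\text{with}\quad 0\le c(P)\le \tfrac18v(\Delta).
\end{equation}
Here $c(P)=c(-P)$ depends only on the component of the N\'eron model that $P$ meets, and it vanishes if $P$ has non-singular reduction. If $P\ne\pm Q$ are non-zero and have non-singular reduction, then the quasi-parallelogram law \cite[Exercise 6.3]{Sil2} reads
\begin{equation}\label{eq:para}
t(P+Q)+t(P-Q)=2t(P)+2t(Q)+v(\xi(P)-\xi(Q)).
\end{equation}

\subsection{A Point of Order Two}
For the rest of this section we identify $\IC$ with $\IQbar_2$ by a field isomorphism and normalize the valuation by $v(2)=1$. For rational $r$ we write $y\equiv z\md{2^r}$ if $v(y-z)\ge r$. A \emph{torsion abscissa} is the abscissa of a non-zero torsion point.

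\begin{lemma}\label{lem:order2}
Let $\bx$ be a triple of integral elements of $\IQbar_2$ with $v(x_1-x_2)\ge1$ and $v(x_1-x_3)=0$, and let $(a,b)\in T(\bx)$. Then $P_3$ has order $2$. If $x_3$ is a unit, then one of $P_1\pm P_2$ also has order $2$.
\end{lemma}
\begin{proof}
Over a finite extension of $\IQ_2$ we choose an equation for $E_{a,b}$ as in Subsection \ref{sec:local}. We use the usual symbols $a_1,b_2,b_4,b_6,b_8,c_4$ attached to it. There is $w\ne0$ with
\[
\xi(P_i)+b_2/12=wx_i\quad\text{for }i=1,2,3.
\]
The points of order $2$ correspond to the roots of $g(\xi)=4\xi^3+b_2\xi^2+2b_4\xi+b_6$. Put $\theta=\min\{1,v(a_1)\}$. Then $v(b_4)\ge\theta$ and $v(b_2)\ge2\theta$, and the latter is an equality if $\theta<1$. A non-zero torsion point $P$ with $t(P)>0$ has $2$-power order and satisfies $t(2P)>t(P)$. So if its order exceeds $2$, then $t(P)<t(Q)$ for some $Q$ of order $2$.

Suppose $\theta<2/3$. The Newton polygon of $g$ shows that one root has valuation $2\theta-2$ and that the other two have valuation at least $-\theta>2\theta-2$. Let $R$ be the point belonging to the first root. Every torsion point $P\ne0,R$ then satisfies
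\[
v(\xi(P))>2\theta-2=v(b_2/12).
\]
If neither $P_1$ nor $P_3$ were $R$, we would get the contradiction
\[
v(w)=v(\xi(P_1)-\xi(P_3))>2\theta-2=v(wx_1)\ge v(w).
\]
So $R\in\{P_1,P_3\}$, and likewise $R\in\{P_2,P_3\}$. Thus $R=P_3$ and $v(w)=2\theta-2$. If $\xi',\xi''$ are the other roots of $g$, then $wx_3=-b_2/6-\xi'-\xi''$. Hence $x_3$ is not a unit, and the lemma holds in this case.

Suppose $\theta\ge2/3$. As $c_4=b_2^2-24b_4$ is not a unit, the reduction is good. Since $\Delta$ and $b_6^2$ have the same residue, $b_6$ is a unit. All roots of $g$ now have valuation $-2/3$, so $t(P)=1/3$ for $P$ of order $2$. If $P$ has larger finite order and $t(P)>0$, then $t(P)<1/3$ and $g(\xi(P))$ is a unit. The formula
\[
\xi(2P)=(\xi^4-b_4\xi^2-2b_6\xi-b_8)/g(\xi),\qquad\xi=\xi(P),
\]
gives $4t(P)=t(2P)\le1/3$. So $t(P)\le1/12$ for all $P$ of finite order greater than $2$.

We have $v(\xi(P_1)-\xi(P_2))\ge1+v(\xi(P_1)-\xi(P_3))\ge1-2t(P_1)-2t(P_3)$. So (\ref{eq:para}) yields
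\[
t(P_1+P_2)+t(P_1-P_2)+2t(P_3)\ge1.
\]
The left side is at most $2/3+1/6$ unless $P_3$ and one of $P_1\pm P_2$ both have order $2$.
\end{proof}

When $P_3$ has order $2$ we move it to $(0,0)$. The curve becomes
\begin{equation}\label{eq:AB}
y^2=x(x^2+Ax+B),\qquad A=3x_3,\quad (a,b)=(B-3x_3^2,\ 2x_3^3-Bx_3),
\end{equation}
and $P_1,P_2$ acquire the abscissas $\alpha=x_1-x_3$ and $\beta=x_2-x_3$. On any curve of this shape a point $P$ with abscissa $\xi$ satisfies
\begin{equation}\label{eq:dup}
x(2P)=\frac{(\xi^2-B)^2}{4\xi(\xi^2+A\xi+B)}.
\end{equation}
If $\xi'$ is the abscissa of $P+(e,0)$, then
\begin{equation}\label{eq:transl}
(\xi-e)(\xi'-e)=\begin{cases}B&\text{if }e=0,\\ e^2-B=2e^2+Ae&\text{if }e\ne0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:units}
Let $y^2=x(x^2+Ax+B)$ be an elliptic curve with $v(A)\ge1$. Suppose that $B$ or some torsion abscissa is a unit. Then $B$ is a unit, and each non-zero torsion abscissa $\xi$ is a unit with $\xi^2\equiv B\md2$.
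\end{lemma}
\begin{proof}
Assume first $v(B)\ge0$. If $v(x(P))<0$, then $v(x(2P))=v(x(P))-2$ by (\ref{eq:dup}), and $P$ has infinite order. So torsion abscissas are integral. Let $\xi$ be one that is a unit. Either $\xi^2+A\xi+B=0$, or (\ref{eq:dup}) is integral. Both give $\xi^2\equiv B\md2$. Hence $B$ is a unit under either hypothesis. If $\xi$ is any non-zero torsion abscissa, then so is $B/\xi$, and therefore $\xi$ is a unit.

If $v(B)<0$, we divide abscissas by $\sqrt B$. The new curve has coefficients $A/\sqrt B$ and $1$, and it has a non-zero torsion abscissa of positive valuation. We have just excluded this.
\end{proof}

\subsection{A Chain of Isogenies}
Let $v(\kappa)\ge1$, where $\kappa=0$ is allowed, and let $C_\kappa$ be the curve $y^2=x(x^2+2\kappa x+1)$. In this subsection $i=\sqrt{-1}$ and $\pi=1-i$, so $v(\pi)=1/2$. We set
\[
\kappa_0=\kappa,\quad\rho_0=\sqrt{\kappa^2-1},\quad\kappa_{n+1}=-\kappa_n/\rho_n,\quad\rho_{n+1}=1/\rho_n.
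\]
Both sequences have period $2$. They satisfy $\rho_n^2=\kappa_n^2-1$ and $v(\kappa_n)\ge1$, whence $\rho_n\equiv i\md2$. The isogeny $C_{\kappa_n}\to C_{\kappa_{n+1}}$ with kernel generated by $(0,0)$ acts on abscissas by
\begin{equation}\label{eq:orbit}
u_n\mapsto u_{n+1}=\frac{u_n+u_n^{-1}+2\kappa_n}{2\rho_n}.
\end{equation}
A torsion abscissa $u_0$ of $C_\kappa$ thus gives a sequence $u_0,u_1,\dots$, which we stop when it reaches $0$. The \emph{depth} of $u_0$ is the index $N$ with $u_N=0$, or $\infty$ if there is none. By Lemma \ref{lem:units} the $u_n$ with $n<N$ are units. They belong to points of bounded order on two fixed curves, so they take only finitely many values.

\begin{lemma}\label{lem:depth}
Let $u=u_0$ have depth $N\ge1$ and put $m(u)=(1-u^{-2})/2$.
\begin{enumerate}
\item[(i)] If $N=1$, then $m(u)$ is a unit. If $N=2$, then $u=\pm1$ and $m(u)=0$.
\item[(ii)] If $N\ge3$, then $v(u-1)=3/4$. Moreover, $m(u)=\pi\eta$ with $v(\eta-1)=1/4$ if $N=3$ and $v(\eta-1)\ge3/8$ if $N\ge4$.
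\end{enumerate}
\end{lemma}
\begin{proof}
From (\ref{eq:orbit}) we get
\begin{equation}\label{eq:m}
m(u)=1-(\rho_0u_1-\kappa)/u\equiv1-iu_1/u\md2.
\end{equation}
This settles $N=1$. If $N=2$, then $u_1=-\kappa_1\pm\rho_1=(\kappa\pm1)/\rho_0$, so $u+u^{-1}=\pm2$.

Let $N\ge3$. Then $u_1^2+1=2u_1(\rho_1u_2-\kappa_1)$ has valuation $1$, so $v(u_1+i)=1/2$. Now
\[
(u-1)^2=2u(\rho_0u_1-\kappa-1)\equiv2iu(u_1+i)\md4
\]
gives $v(u-1)=3/4$. If $N=3$, then $u_1=\pm1$ and so $v(u-u_1)=3/4$. If $N\ge4$, then $v(u_1-1)=3/4$. In both cases the displayed congruence implies
\[
(u-1)^2\equiv2(i-1)\md{2^{7/4}}.
\]
For $N\ge4$ the same holds with $u_1$ in place of $u$. The difference of the two squares is $(u-u_1)\bigl((u-u_1)+2(u_1-1)\bigr)$, and hence $v(u-u_1)\ge7/8$. Finally, (\ref{eq:m}) says that $m(u)-\pi\equiv i(u-u_1)/u\md2$.
\end{proof}

Next let $u_0$ and $w_0$ be torsion abscissas of $C_\kappa$ and $C_{\varepsilon\kappa}$, where $\varepsilon=\pm1$, and suppose $u_0\equiv w_0\md4$. We form both sequences with the same $\rho_n$. Then
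\begin{equation}\label{eq:diff}
\rho_n(u_{n+1}-w_{n+1})=\mu_n(u_n-w_n)+(1-\varepsilon)\kappa_n,\qquad \mu_n=\frac12\Bigl(1-\frac1{u_nw_n}\Bigr).
\end{equation}
The $m(u_n)$ are integral. By induction, $u_n\equiv w_n\md4$ and $\mu_n\equiv m(u_n)\md2$. In particular, $u_0$ and $w_0$ have the same depth $N$. Moreover, Lemma \ref{lem:depth}(ii) remains true for $u_n$ with $\mu_n$ in place of $m(u_n)$.

\begin{lemma}\label{lem:same}
Distinct torsion abscissas of $C_\kappa$ are incongruent modulo $4$.
\end{lemma}
\begin{proof}
Suppose $u_0\ne w_0$ are congruent and take $\varepsilon=1$. If no $\mu_n$ vanishes, then $u_n\ne w_n$ throughout. So $N=\infty$, and $v(u_n-w_n)$ grows by $1/2$ at each step. This is impossible for sequences with finitely many values. For the first $n$ with $\mu_n=0$ we have $u_n\ne w_n$, and Lemma \ref{lem:depth} shows that both have depth $2$. But $1\not\equiv-1\md4$.
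\end{proof}

\begin{lemma}\label{lem:opposite}
Let $\kappa\ne0$. Let $u_0$ and $w_0$ be torsion abscissas of $C_\kappa$ and $C_{-\kappa}$ with $u_0\equiv w_0\md4$ and $(u_0-w_0)/(2\kappa)\in\IQ_2$. Then their depth $N$ is at most $2$.
\end{lemma}
\begin{proof}
With $\delta_n=(u_n-w_n)/(2\kappa_n)$, the recursion (\ref{eq:diff}) becomes
\begin{equation}\label{eq:delta}
\delta_{n+1}=-1-\mu_n\delta_n.
\end{equation}
Consider the set
\[
\mathcal D=\{\delta;\ v(\delta)\ge3/8\}\ \cup\ \bigcup_{k=0}^\infty\{\delta;\ \pi^k\delta\equiv1\md{2^{3/8}}\}.
\]
It contains $\IQ_2$, because $\pi^2=-2i$. It is stable under $\delta\mapsto-1-\pi\eta\delta$ if $\eta\equiv1\md{2^{3/8}}$. Indeed, integral elements go to the piece $k=0$, the piece $k=1$ goes to the first set, and a piece $k\ge2$ goes to the piece $k-1$. Therefore $\delta_n\in\mathcal D$ for all $n\le N-3$.

Suppose $3\le N<\infty$. Then $u_{N-2}=w_{N-2}=\pm1$, so $\delta_{N-2}=0$. Hence $\pi\delta_{N-3}=-1/\eta$ with $v(\eta-1)=1/4$. This contradicts $\delta_{N-3}\in\mathcal D$.

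Now suppose $N=\infty$. The sequence $(u_n,w_n)$ is eventually periodic. Let $(\bar u_n,\bar w_n)_{n\in\IZ}$ be the periodic sequence that agrees with it for large $n$. It obeys the same recursion, and we define $\bar\mu_n$ and $\bar\delta_n$ accordingly. By Lemma \ref{lem:depth},
\[
\mu_n\equiv\bar\mu_n\equiv\pi\md{2^{7/8}}\quad\text{and}\quad v(u_n^2-1)=v(\bar u_n^2-1)=3/2.
\]
Periodicity and (\ref{eq:delta}) force all $\bar\delta_n$ to be integral, and then $\bar\delta_n\equiv1\md{2^{1/2}}$. Two applications of (\ref{eq:delta}), together with $\pi^2\equiv2\md{2^{3/2}}$, give
\begin{equation}\label{eq:bardelta}
\bar\delta_n=-1+\bar\mu_{n-1}+\bar\mu_{n-1}\bar\mu_{n-2}\bar\delta_{n-2}\equiv1+\bar\mu_{n-1}\md{2^{11/8}}.
\end{equation}
In particular $v(\bar\delta_0-1)=1/2$, so $\bar\delta_0\ne\delta_0$.

Let $n\ge0$ be the largest index with $(u_n,w_n)\ne(\bar u_n,\bar w_n)$. These pairs have the same successor, so $u_n=\bar u_n^{\pm1}$ and $w_n=\bar w_n^{\pm1}$. The exponents agree, since $u_n\equiv w_n$, $\bar u_n\equiv\bar w_n$, and $\bar u_n\not\equiv\bar u_n^{-1}$ modulo $4$. So both are $-1$, and
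\begin{equation}\label{eq:flip}
\delta_n=-\bar\delta_n(1-2\bar\mu_n)\equiv-1-\bar\mu_{n-1}\md{2^{11/8}}
\end{equation}
by (\ref{eq:bardelta}). Thus $\delta_n\notin\IQ_2$ and $n\ge1$.

From here on, a symbol without index has index $n-1$. Comparing (\ref{eq:flip}) with (\ref{eq:delta}) gives
\begin{equation}\label{eq:ratio}
\delta\equiv\bar\mu/\mu\md{2^{7/8}},\quad\text{and so}\quad\delta\equiv1\md{2^{3/8}}.
\end{equation}
By (\ref{eq:orbit}), the product $(u-\bar u)(1-(u\bar u)^{-1})=2\rho(u_n-u_n^{-1})$ has valuation $5/2$. Also $u\bar u-1=(u^2-1)-u(u-\bar u)$. If $v(u-\bar u)\ge3/2$, the product would have valuation at least $3$. So $v(u-\bar u)<3/2$, both factors have the same valuation, and $v(u-\bar u)=5/4$. Next,
\[
2uw\bar u\bar w(\mu-\bar\mu)=uw-\bar u\bar w=(u-\bar u)(u+\bar u)-2\kappa(\delta u-\bar\delta\bar u).
\]
The first term on the right has valuation $9/4$, and the second has valuation at least $2+3/8$. Hence $v(\mu-\bar\mu)=5/4$. Now (\ref{eq:ratio}) gives $v(\delta_{n-1}-1)=3/4$. So $\delta_{n-1}\notin\IQ_2$ and $n\ge2$. Finally, $\mu_{n-2}\delta_{n-2}=-1-\delta_{n-1}$ shows that $v(\delta_{n-2})=1/4$. But no element of $\mathcal D$ has this valuation.
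\end{proof}

\subsection{Proof of Proposition \ref{prop:2adic}}
The first assertion and part (i) are contained in Lemma \ref{lem:order2}. For the other parts we use the model (\ref{eq:AB}). There $A$ is even and $\alpha,\beta$ are odd, so Lemma \ref{lem:units} applies.

In part (ii) we have $\beta\equiv-\alpha\md4$ and $A\equiv-2\alpha\equiv2\beta\md8$. Write $B=\beta^2+4s$. Then (\ref{eq:dup}) gives
\[
x(2P_1)=\frac{(s+c_1)^2}{\alpha(s+c_2)}\quad\text{and}\quad x(2P_2)=\frac{s^2}{\beta(s+c_3)},
\]
where the integers $c_1=(\beta^2-\alpha^2)/4$ and $c_2=(\alpha^2+A\alpha+\beta^2)/4$ are even and $c_3=\beta(2\beta+A)/4$ is odd.

Suppose $s\ne0,-c_3$. Then $x(2P_2)$ is a unit, which forces $v(s)\ge0$. So $B\equiv1\md4$, and all non-zero torsion abscissas have residue $1$. In the residue field we get $s^2=s+1$, hence $s\ne0,1$. But $x(2P_1)$ has the same residue as $s$, a contradiction.

If $s=0$, then $2P_2=P_3$. If $s=-c_3$, then $P_2$ has order $2$. In this case $x^2+Ax+B=(x-\beta)(x-\beta')$ with $\beta'=-A-\beta\equiv\beta+4\md8$, and $B\equiv5\md8$. The odd integers $(\alpha-\beta)/2$ and $(\alpha-\beta')/2$ have product $-1$ modulo $4$. So the rational number $\xi=x(2P_1)$ satisfies $\xi\equiv-\alpha\equiv\beta\equiv\beta'\md4$, and $v(\xi^2-B)=2$. If $\xi\ne\beta,\beta'$, then (\ref{eq:dup}) gives $v(x(4P_1))\le4-6<0$, which is impossible. So $P_1$ has order $4$.

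In part (iii), $\kappa=A/(2\sqrt B)$ has valuation at least $1$, and $\alpha/\sqrt B$ and $\beta/\sqrt B$ are torsion abscissas of $C_\kappa$. Lemma \ref{lem:same} gives $\beta\not\equiv\alpha\md4$, so $\beta\equiv-\alpha\md4$. Put $u_0=\alpha/\sqrt B$ and $w_0=-\beta/\sqrt B$. The latter is a torsion abscissa of $C_{-\kappa}$, and $u_0\equiv w_0\md4$.

If $x_3=0$, then Lemma \ref{lem:same} gives $\alpha=-\beta$ and the triple is exceptional. So $\kappa\ne0$, and $(u_0-w_0)/(2\kappa)=(\alpha+\beta)/A$ is rational. By Lemma \ref{lem:opposite} the depth is $1$ or $2$. If it is $1$, then all three points have order $2$, and $x_1+x_2+x_3=0$. If it is $2$, then $u_0=w_0=\pm1$. This means $\alpha=-\beta$ and $B=\alpha^2$, so $x_1+x_2=2x_3$ and $2P_1=2P_2=P_3$.\qed

\section{Torsion Anomalous Curves}\label{sec:anomalous}

Let $k\subset\Omega$ be algebraically closed fields of characteristic $0$. The next proposition implies that two independent relations between $P_1,P_2,P_3$ cannot hold along a curve in $S$ unless the triple is exceptional.

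\begin{proposition}\label{prop:rank}
Let $\bx$ be a non-exceptional triple in $k$. Let $(a,b)\in S(\Omega)$ be such that $k(a,b)$ has transcendence degree $d\ge1$ over $k$, and put $E=E_{a,b}$.
\begin{enumerate}
\item[(i)] If $j(E)\notin k$, then $P_1,P_2,P_3$ generate a group of rank at least $d+1$.
\item[(ii)] If $j(E)\in k$, identify $E$ over $\Omega$ with a curve $E_0$ defined over $k$. Then $d=1$, and two of the $P_i$ are linearly independent over ${\rm End}(E_0)$ modulo $E_0(k)$.
\end{enumerate}
\end{proposition}

\subsection{Constant $j$-invariant}
We prove part (ii) by a variant of the ramification argument in \cite[Section 3.1]{Hab}. Write $E_0$ as $y^2=f(x)=x^3+a_0x+b_0$. The isomorphism $E\to E_0$ multiplies abscissas by some $w\ne0$ with $a_0=w^2a$ and $b_0=w^3b$. So $w$ is transcendental over $k$ and $d=1$.

If $a_0\ne0$, choose non-zero entries $x_i,x_j$ with different squares. Otherwise $b_0\ne0$, and we choose non-zero entries with different cubes. Then $f(x_iw)$ and $f(x_jw)$ are square-free cubics in $k[w]$ that are not proportional. So their square roots generate an extension of $k(w)$ of degree $4$. It has an automorphism that sends $P_i$ to $-P_i$ and fixes $P_j$.

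Suppose $\varphi(P_i)+\psi(P_j)\in E_0(k)$ for endomorphisms $\varphi,\psi$. These are defined over $k$, so the automorphism yields $2\varphi(P_i)=0$. The point $P_i$ is not torsion, as it is not defined over $k$. Hence $\varphi=0$, and $\psi=0$ by symmetry.\qed

\subsection{Height Pairings over Function Fields}
In this subsection $d=1$ and $j(E)\notin k$. We fix a finite extension $K$ of $k(a,b)$ over which the $P_i$ are defined and $E$ is semistable. Let $v$ run over the normalized valuations of $K/k$ and put
\[
\mu_v=\min\{v(a)/2,v(b)/3\}.
\]
A minimal equation at $v$ arises on dividing abscissas by an element of valuation $\mu_v$. We write $t_v,c_v,\lambda_v$ for the functions of Subsection \ref{sec:local} attached to this equation. Its discriminant has valuation $n_v=v(4a^3+27b^2)-6\mu_v$. Put
\[
M=\sum_v\max\{0,-\mu_v\}\quad\text{and}\quad N=\sum_vn_v=-6\sum_v\mu_v.
\]
We have $N>0$, because $j(E)$ has a pole. Moreover,
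\begin{equation}\label{eq:MN}
\sum_v\max\{0,\mu_v\}=M-N/6,\quad\text{so}\quad0<N\le6M.
\end{equation}
The canonical height is $\hat h(P)=\sum_v\lambda_v(P)$ for $P\ne0$. It is a positive semi-definite quadratic form with bilinear form $\langle P,Q\rangle=(\hat h(P+Q)-\hat h(P-Q))/4$.

\begin{lemma}\label{lem:diagonal}
We have $\hat h(P_i)\le M/2$ for each $i$, and $\sum_i\hat h(P_i)\ge3M/4$.
\end{lemma}
\begin{proof}
The node of a reduced equation $y^2=x^3+a'x+b'$ has non-zero abscissa. So $P_i$ can have singular reduction at $v$ only if $x_i\ne0$ and $\mu_v=0$. If $\mu_v=0$, then the three abscissas have distinct residues. Thus at each place at most one $P_i$ has singular reduction, as already observed in \cite{Hab}. By (\ref{eq:lambda}), the numbers $\gamma_i=\sum_vc_v(P_i)\ge0$ satisfy $\gamma_1+\gamma_2+\gamma_3\le N/8$.

If $x_i\ne0$, then $t_v(P_i)=\max\{0,\mu_v\}/2$, and (\ref{eq:lambda}) and (\ref{eq:MN}) give $\hat h(P_i)=M/2-\gamma_i$. If $x_i=0$, then $\hat h(P_i)=N/12\le M/2$. So the sum of the heights is at least $3M/2-N/8$ if no entry vanishes, and at least $M-N/24$ if one does. Both are at least $3M/4$ by (\ref{eq:MN}).
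\end{proof}

\begin{lemma}\label{lem:offdiagonal}
For every choice of signs of the $P_i$ we have $\sum_{i<j}\langle P_i,P_j\rangle\le M/4$.
\end{lemma}
\begin{proof}
Fix $v$, write $t=t_v$, and put $D_{ij}=\lambda_v(P_i+P_j)-\lambda_v(P_i-P_j)$. It suffices to prove
\[
D_{12}+D_{13}+D_{23}\le\max\{0,-\mu_v\}.
\]
If one of $P_i,P_j$ has singular reduction, then the other does not. Both $P_i\pm P_j$ then have singular reduction and the same value of $c_v$, so $D_{ij}=0$. Otherwise $D_{ij}=t(P_i+P_j)-t(P_i-P_j)$. Since $x_i-x_j$ is a non-zero constant, (\ref{eq:para}) becomes
\begin{equation}\label{eq:sum}
t(P_i+P_j)+t(P_i-P_j)=2t(P_i)+2t(P_j)-\mu_v.
\end{equation}

Let $\mu_v\ge0$. The right side of (\ref{eq:sum}) equals $2\min\{t(P_i),t(P_j)\}$, whether or not one of $x_i,x_j$ is $0$. By (\ref{eq:ultra}) the two terms on the left are equal. So all $D_{ij}$ vanish.

Let $m=-\mu_v>0$. All three points have non-singular reduction, and the right side of (\ref{eq:sum}) is $m$. With $t_{ij}=t(P_i+P_j)\le m$ we thus have $D_{ij}=2t_{ij}-m$. By (\ref{eq:ultra}),
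\[
m-t_{12}=t\bigl((P_1+P_3)-(P_2+P_3)\bigr)\ge\min\{t_{13},t_{23}\}.
\]
Hence $t_{12}+t_{13}+t_{23}\le2m$ and $D_{12}+D_{13}+D_{23}\le m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rank}}
Only part (i) remains. Let $d=1$ and suppose that the rank is at most $1$. Put $h_i=\hat h(P_i)$ and $H=h_1+h_2+h_3$. For suitable signs of the points we have $\langle P_i,P_j\rangle=\sqrt{h_ih_j}$ for all $i,j$. The two lemmas give
\[
\frac{M^2}{16}\ge\sum_{i<j}h_ih_j=\frac12\Bigl(H^2-\sum_ih_i^2\Bigr)\ge\frac H2\Bigl(H-\frac M2\Bigr)\ge\frac{3M^2}{32}.
\]
This contradicts $M>0$.

Let $d=2$. The polynomials $x_i^3+ax_i+b$ are pairwise non-associate primes of $k[a,b]$, and none divides $4a^3+27b^2$. The field of definition of $P_i$ ramifies at the $i$-th of these primes, where $E$ has good reduction. So $P_i$ is not torsion. The signs of the three points can be changed independently by automorphisms over $k(a,b)$. A relation $\sum n_iP_i=0$ therefore gives $2n_iP_i=0$, and so $n_i=0$, for each $i$.\qed

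\section{Points of Small Height}\label{sec:small}

In this section we prove the following form of Theorem \ref{thm:height}.

\begin{proposition}\label{prop:small}
There is no sequence $(\bx_\nu,\Sigma_\nu)_{\nu\ge1}$ of non-exceptional triples in $\IQbar$ and sets $\Sigma_\nu\subset S(\IQbar)$ with $\#\Sigma_\nu\ge\nu$ such that
\[
\hat h(P_1)+\hat h(P_2)+\hat h(P_3)\le\bigl(1+h(\bx_\nu,a,b)\bigr)/\nu\quad\text{for all }(a,b)\in\Sigma_\nu.
\]
\end{proposition}

\subsection{Two Results on Families}
Let $Z$ be an irreducible locally closed subvariety of an affine space over $\IQbar$, and let $h$ be the Weil height on $Z(\IQbar)$. Let $\sigma$ be a section of a fibered product of elliptic schemes over $Z$. We write $\hat h(\sigma(z))$ for the sum of the N\'eron--Tate heights of the components of $\sigma(z)$. In the geometric generic fiber, let $G$ be the identity component of the Zariski closure of the group generated by $\sigma$. Fix a multiple $Q=n\sigma$, with $n\ge1$, that lies in $G$.

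The first result is \cite[Theorem 1]{Kuehne} for the image of a section.

\begin{theorem}[K\"uhne]\label{thm:K}
If $\dim G>\dim Z$, then there is $\epsilon>0$ such that the points $z\in Z(\IQbar)$ with $\hat h(\sigma(z))<\epsilon$ are not Zariski dense in $Z$.
\end{theorem}

Let $H$ be an abelian subvariety of $G$. After a choice of polarization and level structure, $G/H$ and the image of $Q$ determine a point of a universal abelian variety. Let $d(H)$ be the transcendence degree of this point over $\IQbar$.

\begin{theorem}[Gao; Dimitrov--Gao--Habegger]\label{thm:DGH}
Suppose $d(H)+\dim H\ge\dim Z$ for all abelian subvarieties $H\subset G$. Then there is $c>0$ such that $h(z)\le c\,(1+\hat h(\sigma(z)))$ for all algebraic points $z$ of a dense open subset of $Z$.
\end{theorem}
\begin{proof}
We may shrink $Z$ and pass to a finite cover that carries a level structure. By \cite[Theorem 1.1]{Gao}, the hypothesis says that the Betti map has generic rank $2\dim Z$ on $\sigma(Z)$. So $\sigma(Z)$ is non-degenerate, and \cite[Theorem 1.6]{DGH} gives the inequality.
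\end{proof}

\subsection{A Fibered Power}
Assume that a sequence as in Proposition \ref{prop:small} exists. The substitution $(\bx,a,b)\mapsto(w\bx,w^2a,w^3b)$ changes none of the heights. So we may assume that $x_2-x_1=1$ in each triple.

Let $\Omega$ be the ultrapower of $\IQbar$ with respect to a non-principal ultrafilter on the indices $\nu$. The words ``almost all'' refer to this ultrafilter. The field $\Omega$ is algebraically closed. The $\bx_\nu$ define a non-exceptional triple $\bx$ in $\Omega$, and the $\Sigma_\nu$ define an infinite internal set $\Sigma\subset S(\Omega)$. Let $Y$ be an irreducible component of the Zariski closure of $\Sigma$ with $d=\dim Y\ge1$. Choose an algebraically closed field $k\subset\Omega$ of finite transcendence degree $e$ over $\IQbar$ over which $\bx$ and $Y$ are defined.

The set $\Sigma\cap Y$ is Zariski dense in $Y$, so it is not covered by finitely many proper subvarieties of $Y$. As the ultraproduct is countably saturated, it is not covered by countably many either. It therefore contains a generic point of $Y$ over any countable subfield of $\Omega$ that contains $k$. Put $m=e+1$ and choose $s_1,\dots,s_m\in\Sigma\cap Y$ such that $s_l$ is generic over $k(s_1,\dots,s_{l-1})$. Let $E_l$ be the curve with coefficients $s_l=(a_l,b_l)$, and let $P_{l1},P_{l2},P_{l3}$ be its three points.

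Let $z$ be the tuple formed by $\bx$, the $s_l$, and the ordinates of the $P_{li}$. Let $Z$ be the locus of $z$ over $\IQbar$, with the zeros of the $m$ discriminants removed. Then
\begin{equation}\label{eq:dimZ}
\dim Z\le e+md<m(d+1).
\end{equation}
The product $E_1^3\times\dots\times E_m^3$ and its point $(P_{li})$ spread out to a family over $Z$ with a section $\sigma$. We define $G$ and $Q$ as above.

\begin{lemma}\label{lem:dimG}
We have $\dim G\ge m(d+1)$. If $j$ is non-constant on $Y$, then the $E_l$ are pairwise non-isogenous and $G=G_1\times\dots\times G_m$ with $G_l\subset E_l^3$ and $\dim G_l\ge d+1$.
\end{lemma}
\begin{proof}
If $j$ is non-constant on $Y$, then the $j(E_l)$ are algebraically independent over $k$. So the $E_l$ are pairwise non-isogenous and have no complex multiplication. Hence $G$ splits as stated, and $\dim G_l$ is the rank of the group generated by $P_{l1},P_{l2},P_{l3}$. Now apply Proposition \ref{prop:rank}(i).

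Otherwise $d=1$, and we identify all $E_l$ with one curve $E_0$ over $k$. Then $\dim G$ is the rank over ${\rm End}(E_0)$ of the module generated by the $P_{li}$. For each $l$ select two points as in Proposition \ref{prop:rank}(ii). Suppose $R_1+\dots+R_m=0$, where $R_l$ is a linear combination of the $l$-th pair. Then $R_l$ is algebraic both over $k(s_l)$ and over the field generated over $k$ by the other $s_{l'}$. These fields are independent over $k$, so $R_l\in E_0(k)$ and its coefficients vanish. Thus $\dim G\ge2m$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
The hypothesis of Theorem \ref{thm:DGH} holds.
\end{lemma}
\begin{proof}
For $I\subset\{1,\dots,m\}$ consider the field generated over $\IQbar$ by the tuples $(\bx,s_l)$ with $l\in I$. The $s_l$ can be permuted by automorphisms over $k$. So the transcendence degree of this field is a function $\tau(\#I)$, with $\tau(0)=0$ and $\tau(m)=\dim Z$. Enlarging the base field cannot increase the transcendence degree of a tuple, so the increments of $\tau$ are non-increasing. With (\ref{eq:dimZ}) we obtain
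\begin{equation}\label{eq:tau}
\tau(n)\ge\frac nm\dim Z\ge\dim Z-(m-n)(d+1)\quad\text{for }0\le n\le m.
\end{equation}

Let $H\subset G$ be an abelian subvariety, and let $I$ be the set of $l$ for which $E_l$ is an isogeny factor of $G/H$. A subscript $I$ denotes projection to $\prod_{l\in I}E_l^3$. Then $G/H=G_I/H_I$ and
\begin{equation}\label{eq:dimH}
\dim H\ge\dim H_I+(m-\#I)(d+1).
\end{equation}
Both follow from Lemma \ref{lem:dimG}. Indeed, if $j$ is non-constant on $Y$, then $H$ splits like $G$ and contains $G_l$ for $l\notin I$. If $j$ is constant, then either $\#I=m$, or $I$ is empty and $H=G$.

The variety $G/H$ and the image of $Q$ descend to an algebraically closed field $F\subset\Omega$ of transcendence degree $d(H)$. For $l\in I$ the curve $E_l$ then has a model over $F$, with coefficients $w_l^2a_l$ and $w_l^3b_l$ for some $w_l\ne0$. Abelian subvarieties and homomorphisms do not change under an extension of algebraically closed fields. So with respect to these models, $Q_I$ lies on a translate of $H_I$ that is defined over $F$. Hence $Q_I$ is rational over an algebraically closed field $F'\supset F$ of transcendence degree at most $d(H)+\dim H_I$ over $\IQbar$.

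The points $P_{li}$ with $l\in I$ are then rational over $F'$ as well. Their abscissas in the models are $w_lx_i$. Since $x_2-x_1=1$, the field $F'$ contains $w_l$, and with it the coordinates of $\bx$ and $s_l$. So $\tau(\#I)\le d(H)+\dim H_I$. Now combine this with (\ref{eq:tau}) and (\ref{eq:dimH}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}
Represent $z$ by a sequence $(z_\nu)$ of algebraic tuples. As $z$ is generic in $Z$ over $\IQbar$, every dense open subset of $Z$ contains $z_\nu$ for almost all $\nu$. Since $s_1,\dots,s_m\in\Sigma$, we also have
\[
\hat h(\sigma(z_\nu))\le m\bigl(1+6h(z_\nu)\bigr)/\nu
\]
for almost all $\nu$. Together with Lemma \ref{lem:nondeg} and Theorem \ref{thm:DGH}, this bounds $h(z_\nu)$ by a constant for almost all $\nu$. So for each $\epsilon>0$ we have $\hat h(\sigma(z_\nu))<\epsilon$ for almost all $\nu$, and these points are Zariski dense in $Z$. But $\dim G>\dim Z$ by Lemma \ref{lem:dimG} and (\ref{eq:dimZ}). This contradicts Theorem \ref{thm:K}.\qed

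\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:height}]
If the assertion failed with $\epsilon=1/\nu$ and $C=\nu$ for every $\nu$, we would obtain a sequence excluded by Proposition \ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Take $C$ from Theorem \ref{thm:height}; we may assume that it is an integer. Suppose that a non-exceptional complex triple admits $C+1$ distinct pairs, and let $n\ge1$ annihilate all points involved. The existence of such a configuration, with $n$ fixed, is expressed by polynomial equations and inequations over $\IQ$. By the Nullstellensatz there is also one over $\IQbar$. Torsion points have height $0$, so this contradicts Theorem \ref{thm:height}.

Now let $\bx$ be exceptional, with $x_1\ne0$ say. Suppose that the non-zero entries have the same square. On $y^2=x^3+ax$ the set of torsion abscissas contains $0$ and is stable under $x\mapsto-x$. It contains $x_1$ if $a=(x_1/\xi)^2$ for one of the infinitely many non-zero torsion abscissas $\xi$ of $y^2=x^3+x$. So $T(\bx)$ is infinite. If the cubes agree, we use $y^2=x^3+b$ instead. Here the points with abscissa $0$ have order $3$, the symmetry is $x\mapsto\omega x$, and we take $b=(x_1/\xi)^3$ for a non-zero torsion abscissa $\xi$ of $y^2=x^3+1$.
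\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integers}]
By Proposition \ref{prop:2adic} and (\ref{eq:AB}) it suffices to count the values of $B$. In case (i) we use (\ref{eq:transl}). Either $B=\alpha\beta$, or $B=-e^2-Ae$ for a root $e$ of the quadratic equation $(\alpha-e)(\beta-e)=2e^2+Ae$. In case (ii) we have $B=\beta^2$ or $B=-\beta^2-A\beta$. In case (iii) each alternative of the proposition determines $B$. The two linear relations cannot both hold, since then $x_3=0=x_1+x_2$ and the triple is exceptional.
\end{proof}

For $(x_1,x_2,x_3)=(3,5,2)$ we have $A=6$, $\alpha=1$, and $\beta=3$. The candidate $B=9$ gives a singular curve. For $B=-27$ we find $x(2P_1)=-49/5$, so $P_1$ does not have order $4$. Thus $T(2,3,5)$ is empty.

\begin{proof}[Proof of Theorems \ref{thm:123} and \ref{thm:ap}]
We take $x_3=n$, so that $\{\alpha,\beta\}=\{\pm d\}$ and one of the cases of Theorem \ref{thm:integers} applies. The value $B=d^2$ gives the pair $(d^2-3n^2,2n^3-nd^2)$. The curve is non-singular unless $9n^2=4d^2$, that is, unless $(n,d)=(2,3)$. On it $2P_1=2P_2=P_3$.

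It remains to find the solutions with $B\ne d^2$. By Proposition \ref{prop:2adic}(iii) there are none if $4\mid n$. Otherwise we divide the abscissas in (\ref{eq:AB}) by $\alpha$. In the new coordinates $\alpha=1$, $\beta=-1$, $A=\pm3n/d$, and $B\ne1$.

Let $n\equiv2\md4$, with the numbering of Proposition \ref{prop:2adic}(ii). Then $P_2$ has order $2$, so $B=A-1$, and $P_1$ has order $4$. The latter means that the non-zero number $x(2P_1)=(2-A)^2/(8A)$ equals $-1$ or $1-A$. This is equivalent to $(A+2)^2=0$ or $(3A-2)^2=0$. So $(n,d)$ is $(2,3)$ or $(2,9)$, and in both cases $(a,b)=(-39,70)$. On this curve the abscissas $2,5,-7$ belong to points of order $2$, and $-1,11$ belong to points of order $4$.

Let $n$ be odd. Then (\ref{eq:transl}) holds with $\xi=1$ and $\xi'=-1$. It gives $B=1$ if $e\ne0$, so $e=0$ and $B=-1$. By (\ref{eq:dup}),
\[
x(2P_1)=1/A\quad\text{and}\quad x(4P_1)=(1+A^2)^2/(4A).
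\]
Suppose $A\ne\pm1$. In short Weierstrass form the points $P_1,2P_1,P_3$ have abscissas $1+A/3$, $1/A+A/3$, and $A/3$. As $A$ is a rational $2$-adic unit, Lemma \ref{lem:order2} applies to them and shows that $P_1$ or $3P_1$ has order $2$. Hence $x(4P_1)=x(2P_1)$ and $(1+A^2)^2=4$. This is impossible for rational $A\ne\pm1$. So $A=\pm1$, which gives $(n,d)=(1,3)$ and $(a,b)=(-12,11)$. On this curve the abscissas $1,4,-2$ belong to points of orders $2,3,6$.

This proves Theorem \ref{thm:ap}. The case $(n,d)=(2,1)$ is Theorem \ref{thm:123}.
\end{proof}

\end{document}
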